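\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{fnthm}{Existence of a simple semidistributive lattice}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\J}{J}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[Congruence lattices of semidistributive lattices]%
{On the representation of distributive algebraic lattices by
congruences of semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


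\begin{abstract}
Some finite distributive lattices, such as the three-element chain,
are not congruence lattices of finite semidistributive lattices.
Freese and Nation, and then Gr\"atzer and Nation, represented
certain finite distributive lattices by infinite semidistributive
lattices. We prove a general representation theorem:

\begin{mainthm}
Every distributive algebraic lattice with at most $\aleph_1$ compact
elements is isomorphic to the congruence lattice of a locally
finite, semidistributive lattice.
\end{mainthm}

In particular, every finite distributive lattice is the congruence
lattice of a countable semidistributive lattice.

The bound $\aleph_1$ is optimal, even among congruence lattices of
modular lattices. We construct a locally finite, modular lattice
with $\aleph_2$ elements whose congruence lattice is not isomorphic
to that of any meet-semidistributive or join-semidistributive
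lattice.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{FN21}, R. Freese and J.\,B. Nation answered a question of
R. McKenzie as follows:

\begin{fnthm}
There is an infinite semidistributive lattice whose congruence
lattice is the two-element chain.
\end{fnthm}

Recall that a lattice is \emph{meet-semidistributive} if it
satisfies
\[
x\wedge y=x\wedge z\quad\Longrightarrow\quad
x\wedge y=x\wedge(y\vee z),
\]
\emph{join-semidistributive} if it satisfies the dual implication,
and \emph{semidistributive} if it satisfies both.

For finite lattices, these laws restrict the congruence lattice. For
example, no finite semidistributive lattice has exactly three
congruences; see K.~Adaricheva, R.~Freese, and J.\,B. Nation
\cite{AFN22}, and see J.\,B. Nation \cite{Na24} for a further
obstruction. G.~Gr\"atzer and J.\,B. Nation \cite{GN23} used the
Freese--Nation lattice to show that these particular obstructions
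disappear for infinite lattices. They represented the finite Boolean
lattices with one or two new units adjoined, and some related
families, as congruence lattices of infinite semidistributive
lattices. Their work leaves the following question:
\begin{quote}
\emph{Is every finite distributive lattice the congruence lattice of
a semidistributive lattice? More generally, does semidistributivity
restrict the congruence lattice at all?}
\end{quote}
To our knowledge, neither part has been answered. In this paper we
answer both.

Let us first recall what happens for arbitrary lattices. By A.\,P.
Huhn \cite{Hu89}, every distributive algebraic lattice with at most
$\aleph_1$ compact elements is the congruence lattice of a lattice.
F. Wehrung \cite{We07} proved that some bound is necessary, and
P.~R\r{u}\v{z}i\v{c}ka \cite{Ru08} found a counterexample with
$\aleph_2$ compact elements.

Our main result, Theorem~\ref{T:Main}, states that Huhn's theorem
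holds with a \emph{locally finite, semidistributive} lattice. So the
answer to the first part of the question is positive. The proof does
not use the Freese--Nation lattice. It also yields a countable,
simple, semidistributive lattice that contains every finite
semidistributive lattice, see Corollary~\ref{C:Simple}.

The answer to the second part is positive as well, and the first
restriction appears exactly at $\aleph_2$. In Theorem~\ref{T:Neg},
we find a modular lattice with $\aleph_2$ elements whose congruence
lattice cannot be represented by a lattice satisfying even one of
the two semidistributive laws. This does not follow from
\cite{Ru08,We07}, where the counterexamples are not congruence
lattices of any lattice.

G. Gr\"atzer and F. Wehrung \cite{GW03}
control the congruences of a finite lattice by prescribing the
dependency relation on a set of points, and they obtain the lattice
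as a closure system on that set. When the desired ordering of the
points cannot be realized, they replace some points by two or three
copies that generate the same congruence. Like them, we prescribe dependencies, but
with a different closure system, defined by two partial orderings as
in A. Urquhart \cite{Ur78} and in N.~Reading, D.\,E. Speyer, and
H.~Thomas \cite{RST21}. The basic new step is Theorem~\ref{T:Link}.
It imposes one prescribed dependency by taking two copies of all the
points and joining the copies crosswise through six new points. The
new points have to be treated in turn, so the lattice that we obtain
is a direct limit of finite ones.

To reach $\aleph_1$, we prove an amalgamation property for these
finite structures, Proposition~\ref{P:Amalg}, and iterate it along a
ladder. This use of ladders is taken from H.~Dobbertin \cite{Do86}
and from G. Gr\"atzer, H. Lakser, and F. Wehrung \cite{GLW00}. The
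negative result applies Kuratowski's free set theorem in the manner
of M.~Plo\v{s}\v{c}ica, J.~T\r{u}ma, and F. Wehrung \cite{PTW98}, to
a lattice modeled on the condensates of P.~Gillibert \cite{Gi09}.

\section{Basic concepts}

For a lattice $L$, we denote by $\Con L$ its congruence lattice, by
$\mathbf0$ and $\mathbf1$ the bounds of $\Con L$, and by
$\Theta(x,y)$ the congruence generated by the pair $(x,y)$. If $L$
is finite, then $\J(L)$ is the set of its nonzero join-irreducible
elements.

We use two elementary facts without further reference. If $a\leq b$
are congruent modulo $\alpha\vee\beta$, then there is a finite chain
from $a$ to $b$ each step of which belongs to $\alpha$ or to
$\beta$. An inclusion
$\Theta(x,y)\subseteq\bigvee_{r<n}\Theta(x_r,y_r)$ remains true if a
lattice homomorphism is applied to all the elements involved.

A $\langle\vee,0\rangle$-semilattice $S$ is \emph{distributive} if
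its ideal lattice $\Id S$ is distributive. Every distributive
algebraic lattice is isomorphic to $\Id S$, where $S$ is the
semilattice of its compact elements. For the following result, see
P. Pudl\'ak \cite{Pu85}:

\begin{lemma}\label{L:Pudlak}
Every finite subset of a distributive
$\langle\vee,0\rangle$-semilattice is contained in a finite,
distributive $\langle\vee,0\rangle$-subsemilattice.
\end{lemma}

Such a subsemilattice $E$ is a finite distributive lattice. Hence,
if $p\in\J(E)$ is below a join of elements of $E$, then it is below
one of them.

\begin{definition}
A \emph{double poset} is a finite set $V$, whose elements we call
\emph{points}, with two partial orderings $\onto$ and $\into$. We
say that $w$ is a \emph{quotient} of $v$ if $v\onto w$, and that $w$
is a \emph{part} of $v$ if $w\into v$. We write $v\to w$ if some
quotient of $v$ is a part of $w$. A point $v$ is a \emph{brick} if
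no point other than $v$ is both a quotient and a part of $v$.
\end{definition}

For $X\subseteq V$, put
\[
X^\perp=\{w\mid v\not\to w\text{ for all }v\in X\},\qquad
{}^\perp X=\{v\mid v\not\to w\text{ for all }w\in X\}.
\]
Let $\LL(V)$ be the lattice of this Galois connection. Its elements
are the pairs $x=(T_x,F_x)$ with $F_x=T_x^\perp$ and
$T_x={}^\perp F_x$. We have $x\leq y$ iff $T_x\subseteq T_y$ iff
$F_y\subseteq F_x$, and
\begin{equation}\label{Eq:Ops}
T_{x\wedge y}=T_x\cap T_y,\qquad F_{x\vee y}=F_x\cap F_y.
\end{equation}

Every set ${}^\perp X$ is closed under quotients, and every set
$X^\perp$ is closed under parts. If $X$ is closed under parts, then
${}^\perp X$ is the set of points with no quotient in $X$, and
dually. Therefore, a pair $(T,F)$ of subsets of $V$ belongs to
$\LL(V)$ iff, for all $v\in V$,
\begin{equation}\label{Eq:Pair}
\begin{aligned}
v\in T&\iff\text{no quotient of $v$ belongs to $F$},\\
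v\in F&\iff\text{no part of $v$ belongs to $T$}.
\end{aligned}
\end{equation}
In particular, $T_x\cap F_x=\varnothing$.

For a point $v$, let $\lambda(v)$ be the least $x$ with $v\in T_x$,
and let $\kappa(v)$ be the largest $x$ with $v\in F_x$. Thus
\[
F_{\lambda(v)}=\{w\mid v\not\to w\},\qquad
T_{\kappa(v)}=\{w\mid w\not\to v\}.
\]

The \emph{dual} of $V$ is obtained by interchanging the notions of
quotient and part. This reverses $\to$, dualizes $\LL(V)$, and
interchanges $T$ with $F$ and $\lambda$ with $\kappa$.

The finite two-acyclic factorization systems of \cite{RST21} are
double posets satisfying some further axioms. So Theorem~1.2 of that
paper implies the following result, which we need only for the last
assertion of Theorem~\ref{T:Main}:

\begin{theorem}\label{T:RST}
Every finite semidistributive lattice is isomorphic to $\LL(V)$, for
some double poset $V$.
\end{theorem}

\section{Dependency between the points of a double poset}

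Throughout this section, $V$ is a double poset. For two-acyclic
factorization systems, the results below have counterparts in
\cite{RST21}. Since we do not assume the further axioms, we give the
proofs.

\begin{proposition}\label{P:SD}
The lattice $\LL(V)$ is semidistributive.
\end{proposition}

\begin{proof}
By duality, it suffices to prove meet-semidistributivity. Suppose
that $x\wedge y=x\wedge z=d$ and $d<e=x\wedge(y\vee z)$. Choose a
point $v$ of $T_e-T_d$ with no other quotient in this set. All the
other quotients of $v$ belong to $T_d\subseteq T_y$, so they are not
in $F_y$. Since $v\in T_x-T_d$, we have $v\notin T_y$, and so some
quotient of $v$ is in $F_y$. Hence $v\in F_y$. In the same way,
$v\in F_z$. Therefore, $v\in F_{y\vee z}$, which contradicts
$v\in T_e\subseteq T_{y\vee z}$.
\end{proof}

\begin{lemma}\label{L:Label}
Let $a\prec b$ in $\LL(V)$. Then $T_b\cap F_a$ contains exactly one
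brick $j$. It is a quotient of every point of $T_b-T_a$, and
\[
a\vee\lambda(j)=b,\qquad b\wedge\kappa(j)=a.
\]
\end{lemma}

\begin{proof}
Choose a point $j$ of $T_b-T_a$ with no other quotient in this set.
Then no quotient of $j$ other than $j$ belongs to $F_a$. Since
$j\notin T_a$, it follows that $j\in F_a$ and that $j$ is a brick.
From $a\prec b$ we get $a\vee\lambda(j)=b$. So every $v\in F_a-F_b$
satisfies $j\to v$. A quotient of $j$ that is a part of $v$ belongs
to $F_a$, so it equals $j$. Thus $j$ is a part of every point of
$F_a-F_b$.

Dually, there is $j'\in T_b\cap F_a$ such that
$b\wedge\kappa(j')=a$ and $j'$ is a quotient of every point of
$T_b-T_a$. In particular, $j\onto j'$, whence $j=j'$. Finally, $j$
is both a quotient and a part of every $v\in T_b\cap F_a$. If $v$ is
a brick, then $v=j$.
\end{proof}

We call $j$ the \emph{label} of $a\prec b$. A congruence $\theta$ of
$\LL(V)$ \emph{contracts} a point $v$ if
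$\lambda(v)/\theta\leq\kappa(v)/\theta$. Note that this condition is
self-dual.

\begin{corollary}\label{C:Contract}
Let $a\leq b$ in $\LL(V)$ and let $\theta\in\Con\LL(V)$. Then
$(a,b)\in\theta$ iff $\theta$ contracts all the bricks in
$T_b\cap F_a$.
\end{corollary}

\begin{proof}
If $v\in T_b\cap F_a$, then $\lambda(v)\leq b$ and
$a\leq\kappa(v)$. This gives the direct implication. For the
converse, take a maximal chain in $[a,b]$. The labels of its
covering pairs belong to $T_b\cap F_a$, so we may assume that
$a\prec b$, with label $j$. Modulo $\theta$, we have
$b=a\vee\lambda(j)\leq\kappa(j)$, and so $b=b\wedge\kappa(j)=a$.
\end{proof}

The next lemma lets us read dependencies from the two orderings.

\begin{lemma}\label{L:Force}
Let $v$ be a brick and let $w$ be a point. Assume that one of the
following conditions holds:
\begin{enumerate}
\item[\textup{(A)}] $w$ is a quotient of $v$; every quotient $q$ of
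$v$ other than $v$ and $w$ satisfies $q\not\to w$; and $v$ has a
part $y$ with $y\not\to w$.
\item[\textup{(B)}] $w$ is a part of $v$; every part $q$ of $v$
other than $v$ and $w$ satisfies $w\not\to q$; and $v$ has a
quotient $z$ with $w\not\to z$.
\end{enumerate}
Then every congruence that contracts $w$ also contracts $v$.
\end{lemma}

\begin{proof}
The two conditions are dual, so we assume (A). Put
$x=\lambda(w)\vee\kappa(w)$. The set $T_x$ contains $w$ and all the
points $q$ with $q\not\to w$. So it contains $y$ and all the
quotients of $v$ other than $v$. Since $y$ is a part of $v$, we have
$v\notin F_x$. Thus no quotient of $v$ is in $F_x$, that is,
\begin{equation}\label{Eq:Dep1}
\lambda(v)\leq\lambda(w)\vee\kappa(w).
\end{equation}

Now let $r$ be a part of $v$ that belongs to $T_{\lambda(v)}$. Then
$r\notin F_{\lambda(v)}$, so some quotient of $v$ is a part of $r$.
Since $v$ is a brick, this quotient is $v$, and so $r=v$. But
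$v\notin T_{\kappa(w)}$, because $v\to w$. Hence no part of $v$
belongs to $T_{\lambda(v)}\cap T_{\kappa(w)}$, that is,
\begin{equation}\label{Eq:Dep2}
\lambda(v)\wedge\kappa(w)\leq\kappa(v).
\end{equation}
Modulo a congruence that contracts $w$, \eqref{Eq:Dep1} gives
$\lambda(v)\leq\kappa(w)$, and then \eqref{Eq:Dep2} gives
$\lambda(v)\leq\kappa(v)$.
\end{proof}

\section{Colored double posets and their amalgamation}

In this section and the next one, we fix a distributive
$\langle\vee,0\rangle$-semilattice $S$.

\begin{definition}
A \emph{colored double poset} is a double poset $V$ with a map
$c\colon V\to S-\{0\}$ such that $c(v)\leq c(w)$ whenever $w$ is a
quotient or a part of $v$. For $x$, $y\in\LL(V)$, we put
\[
\mu(x,y)=\bigvee\{c(v)\mid v\in(T_x-T_y)\cup(T_y-T_x)\}.
\]
\end{definition}

Observe that $\mu(x,y)=0$ iff $x=y$. If $x\leq y\leq z$, then
$\mu(x,z)=\mu(x,y)\vee\mu(y,z)$.

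\begin{lemma}\label{L:Measure}
Let $V$ be a colored double poset. Then the following statements
hold:
\begin{enumerate}
\item[\textup{(i)}] For every ideal $I$ of $S$, the set
$\{(x,y)\mid\mu(x,y)\in I\}$ is a congruence of $\LL(V)$. In
particular, $\mu(x,y)=\mu(x\wedge y,x\vee y)$.
\item[\textup{(ii)}] If $a\prec b$ has label $j$, then
$\mu(a,b)=c(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U=\{v\mid c(v)\notin I\}$ is closed under quotients and
parts. By \eqref{Eq:Pair}, the rule
$x\mapsto(T_x\cap U,F_x\cap U)$ defines a map from $\LL(V)$ to
$\LL(U)$. By \eqref{Eq:Ops}, it is a homomorphism, and its kernel is
the set in (i). Statement (ii) holds because $j$ belongs to
$T_b-T_a$ and is a quotient of every point of this set.
\end{proof}

Our extensions of $\LL(V)$ will have new elements below and above
all the old ones. To describe them, we put
$V^+=V\cup\{\bot,\top\}$, and we extend the two orderings to $V^+$
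by
\[
\top\onto v\onto\bot,\qquad\top\into v\into\bot,
\qquad\text{for all }v\in V^+.
\]
The points of $V$ are \emph{proper}. The points $\bot$ and $\top$
are \emph{improper}; they have no color, and duality interchanges
them.

\begin{definition}
Let $V$ and $W$ be colored double posets. A \emph{morphism}
$\pi\colon W\to V$ is a map from $W^+$ to $V^+$ that fixes $\bot$
and $\top$ and satisfies the following conditions:
\begin{enumerate}
\item[(M1)] $\pi$ preserves $\onto$ and $\into$.
\item[(M2)] If $\pi(w)$ is proper, then every quotient (resp., part)
of $\pi(w)$ in $V$ is the image of a quotient (resp., part) of $w$.
\item[(M3)] $c(v)=\bigvee\{c(w)\mid\pi(w)=v\}$, for all $v\in V$.
\end{enumerate}
\end{definition}

Identity maps and composites of morphisms are morphisms. For a
morphism $\pi\colon W\to V$ and $x\in\LL(V)$, we define
\[
\pi^*x=\bigl(W\cap\pi^{-1}(T_x\cup\{\bot\}),\
W\cap\pi^{-1}(F_x\cup\{\top\})\bigr).
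\]

\begin{lemma}\label{L:Embed}
The map $\pi^*$ is a lattice embedding of $\LL(V)$ into $\LL(W)$,
and it preserves $\mu$. Furthermore, $(\pi\rho)^*=\rho^*\pi^*$, for
any morphism $\rho$ into $W$.
\end{lemma}

\begin{proof}
Write $\pi^*x=(T,F)$. The sets $T$ and $F$ are disjoint, and $T$ is
closed under quotients, by (M1). So no point of $T$ has a quotient
in $F$. Let $w\in W-T$. If $\pi(w)=\top$, then $w\in F$. Otherwise,
$\pi(w)\in V-T_x$, so $\pi(w)$ has a quotient in $F_x$; by (M2), $w$
has a quotient in $F$. This proves the first line of
\eqref{Eq:Pair}, and the second line is dual.

By \eqref{Eq:Ops}, $\pi^*$ is a homomorphism. We have
$T_{\pi^*x}-T_{\pi^*y}=\pi^{-1}(T_x-T_y)$, so $\pi^*$ preserves
$\mu$, by (M3). Hence it is one-to-one. The last assertion follows
from the definition.
\end{proof}

\begin{proposition}\label{P:Amalg}
Let $\pi_1\colon V_1\to V_0$ and $\pi_2\colon V_2\to V_0$ be
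morphisms. Then there are a colored double poset $W$ and morphisms
$\rho_1\colon W\to V_1$ and $\rho_2\colon W\to V_2$ such that
$\pi_1\rho_1=\pi_2\rho_2$. Moreover, we may assume that all the
colors of $W$ belong to $\J(E)$, for a finite, distributive
$\langle\vee,0\rangle$-subsemilattice $E$ of $S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Pudlak}, we can choose $E$ containing all the colors
of $V_0$, $V_1$, and $V_2$. Let $W$ be the set of all
$(v_1,v_2,p)\in V_1^+\times V_2^+\times\J(E)$ such that
\begin{enumerate}
\item[(a)] $\pi_1(v_1)=\pi_2(v_2)$;
\item[(b)] if this common value is improper, then exactly one of
$v_1$, $v_2$ is proper;
\item[(c)] $p\leq c(v_i)$, for each $i$ such that $v_i$ is proper.
\end{enumerate}
We put $(v_1,v_2,p)\onto(w_1,w_2,q)$ if $v_1\onto w_1$,
$v_2\onto w_2$, and $p=q$. We define $\into$ in the same way, and we
give $(v_1,v_2,p)$ the color $p$. Then $W$ is a colored double
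poset. The first two projections, extended by fixing $\bot$ and
$\top$, are the maps $\rho_1$ and $\rho_2$. They satisfy (M1) and
$\pi_1\rho_1=\pi_2\rho_2$. By symmetry, it remains to verify (M2)
and (M3) for $\rho_1$.

\setcounter{claim}{0}
\begin{claim}
If $v_1\in V_1$, $p\in\J(E)$, and $p\leq c(v_1)$, then
$(v_1,v_2,p)\in W$, for some~$v_2$.
\end{claim}

\begin{proof}
Put $v=\pi_1(v_1)$. If $v$ is improper, take $v_2=v$. Otherwise,
\[
p\leq c(v_1)\leq c(v)=\bigvee\{c(v_2)\mid\pi_2(v_2)=v\},
\]
and so $p\leq c(v_2)$, for some $v_2$ with $\pi_2(v_2)=v$.
\end{proof}

Since $c(v_1)$ is the join of the elements of $\J(E)$ below it,
Claim~1 and (c) imply (M3).

\begin{claim}
Let $(v_1,v_2,p)\in W$, with $v_1$ proper, and let $w_1$ be a
quotient of $v_1$ in $V_1$. Then $(w_1,w_2,p)\in W$, for some $w_2$
with $v_2\onto w_2$.
\end{claim}

\begin{proof}
Note that $p\leq c(v_1)\leq c(w_1)$. Put $v=\pi_1(v_1)$ and
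$w=\pi_1(w_1)$, so that $v\onto w$. If $w=\bot$, take $w_2=\bot$. If
$v=\top$, then $v_2=\top$ by (b), and any $w_2$ provided by Claim~1
will do. In the remaining case, $v$ and $w$ are both proper. By (M2)
for $\pi_2$, there is a quotient $w_2$ of $v_2$ with
$\pi_2(w_2)=w$, and we have $p\leq c(v_2)\leq c(w_2)$.
\end{proof}

Claim~2 and its dual give (M2).
\end{proof}

\section{Finite semidistributive lattices with a prescribed
dependency}

By Lemma~\ref{L:Measure}(i), an inclusion
$\Theta(a,b)\subseteq\Theta(a',b')$ implies that
$\mu(a,b)\leq\mu(a',b')$. We now show that, for covering pairs, the
converse holds in a suitable extension.

\begin{theorem}\label{T:Link}
Let $V$ be a colored double poset. Let $a\prec b$ and $a'\prec b'$
in $\LL(V)$, with $\mu(a,b)\leq\mu(a',b')$. Then there is a morphism
$\pi\colon W\to V$ such that
\[
\Theta(\pi^*a,\pi^*b)\subseteq\Theta(\pi^*a',\pi^*b').
\]
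\end{theorem}

\begin{proof}
Let $j$ be the label of $a\prec b$ and let $k$ be the label of
$a'\prec b'$. By Lemma~\ref{L:Measure}(ii), $c(j)\leq c(k)$.

For $i\in\{0,1\}$, let $V^i=\{v^i\mid v\in V\}$ be a copy of the
colored double poset $V$. Let $W$ be the disjoint union of $V^0$,
$V^1$, and six new points $u^i$, $y^i$, $z^i$, all of color $c(j)$.
The relations $\onto$ and $\into$ on $W$ are the reflexive,
transitive relations generated by those of $V^0$ and $V^1$ and by
\begin{equation}\label{Eq:Link}
j^i\onto u^i\onto z^i,\qquad y^i\into j^i,\qquad
k^{1-i}\into u^i,\qquad\text{for }i\in\{0,1\}.
\end{equation}
Explicitly, the quotients and parts in $W$ are as follows:
\begin{enumerate}
\item[(a)] The quotients of $v^i$ are its quotients in $V^i$,
together with $u^i$ and $z^i$ if $v\onto j$. Its parts are its parts
in $V^i$, together with $y^i$ if $j\into v$.
\item[(b)] The quotients of $u^i$ are $u^i$ and $z^i$. Its parts are
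$u^i$ and the parts of $k^{1-i}$.
\item[(c)] Each of $y^i$ and $z^i$ is its own only quotient and its
own only part.
\end{enumerate}
So both relations are partial orderings. The point $u^i$ is a brick,
and $v^i$ is a brick iff $v$ is. Since $c(j)\leq c(k)$, the
condition on colors holds for the pairs in \eqref{Eq:Link}. Thus $W$
is a colored double poset.

Define
\[
\pi(v^i)=v,\qquad\pi(u^i)=\pi(z^i)=\bot,\qquad\pi(y^i)=\top.
\]
Condition (M1) holds on the generating pairs, and (M2) and (M3) hold
because each $V^i$ is a copy of $V$. So $\pi$ is a morphism.

Put $\theta=\Theta(\pi^*a',\pi^*b')$. The bricks $k^0$ and $k^1$
belong to $T_{\pi^*b'}\cap F_{\pi^*a'}$. By
Corollary~\ref{C:Contract}, $\theta$ contracts them.

\setcounter{claim}{0}
\begin{claim}
$\theta$ contracts $u^0$ and $u^1$.
\end{claim}

\begin{proof}
We verify condition (B) of Lemma~\ref{L:Force} for the brick $u^i$
and its part $w=k^{1-i}$. Let $q$ be a part of $u^i$ other than
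$u^i$ and $w$. By (b), $q$ is a part of $w$. If $w\to q$, then a
quotient of $w$ is a part of $q$. Since $w$ is a brick, this
quotient is $w$, and so $q=w$, a contradiction. Furthermore,
$w\not\to z^i$, because the only part of $z^i$ is $z^i$, which is
not a quotient of $w$.
\end{proof}

\begin{claim}
$\theta$ contracts $j^0$ and $j^1$.
\end{claim}

\begin{proof}
We verify condition (A) of Lemma~\ref{L:Force} for the brick $j^i$
and its quotient~$u^i$. The parts of $u^i$ belong to the set
\[
X=V^{1-i}\cup\{u^i,y^{1-i}\}.
\]
Let $q$ be a quotient of $j^i$ other than $j^i$ and $u^i$. Either
$q=z^i$, or $q=v^i$ with $j\onto v$ and $v\neq j$. In the second
case, $j$ is not a quotient of $v$, so all the quotients of $q$
belong to $V^i$. In both cases, $q$ has no quotient in $X$, whence
$q\not\to u^i$. By (c), the part $y^i$ of $j^i$ has no quotient in
$X$ either, so $y^i\not\to u^i$.
\end{proof}

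By Lemma~\ref{L:Label}, the only bricks in
$T_{\pi^*b}\cap F_{\pi^*a}=\pi^{-1}(T_b\cap F_a)$ are $j^0$
and~$j^1$. Therefore, $(\pi^*a,\pi^*b)\in\theta$, by Claim~2 and
Corollary~\ref{C:Contract}.
\end{proof}

By amalgamation, we can impose all the dependencies at once:

\begin{corollary}\label{C:Step}
Let $V$ be a colored double poset, let $s\in S-\{0\}$, and let $U$
be a nonempty double poset. Then there is a morphism
$\pi\colon W\to V$ with the following properties:
\begin{enumerate}
\item[\textup{(i)}] For all $x$, $y$, $x_r$, $y_r\in\LL(V)$, where
$r<n<\omega$,
\[
\mu(x,y)\leq\bigvee_{r<n}\mu(x_r,y_r)\quad\Longrightarrow\quad
\Theta(\pi^*x,\pi^*y)\subseteq
\bigvee_{r<n}\Theta(\pi^*x_r,\pi^*y_r).
\]
\item[\textup{(ii)}] $s$ is a value of $\mu$ on $\LL(W)$, and
$\LL(U)$ embeds into $\LL(W)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{P:Amalg}, applied to two copies of the identity of
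$V$, gives a morphism $V'\to V$ such that all the colors of $V'$
belong to $\J(E)$, for a finite, distributive
$\langle\vee,0\rangle$-subsemilattice $E$ of $S$. By
Lemma~\ref{L:Embed}, it suffices to prove the result for $V'$. So we
assume that $V=V'$.

There are finitely many choices of $a\prec b$ and $a'\prec b'$ in
$\LL(V)$ such that $\mu(a,b)\leq\mu(a',b')$. For each of them,
Theorem~\ref{T:Link} gives a morphism into $V$. By repeated use of
Proposition~\ref{P:Amalg}, there is a morphism $\pi\colon W\to V$
that factors through all of these. Then the conclusion of
Theorem~\ref{T:Link} holds for $\pi$ and for every such choice.

Let us verify (i). By Lemma~\ref{L:Measure}(i), we may assume that
$x\leq y$ and $x_r\leq y_r$, for all $r$. Choose a maximal chain in
each of these intervals, and let $a\prec b$ be a step of the chain
in $[x,y]$. Then $\mu(a,b)$ is below the join of the elements
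$\mu(a',b')$, where $a'\prec b'$ runs over the steps of the chains
in the intervals $[x_r,y_r]$. By Lemma~\ref{L:Measure}(ii), all
these values of $\mu$ belong to $\J(E)$. So
$\mu(a,b)\leq\mu(a',b')$, for one such step, say in $[x_r,y_r]$.
Therefore,
\[
\Theta(\pi^*a,\pi^*b)\subseteq\Theta(\pi^*a',\pi^*b')
\subseteq\Theta(\pi^*x_r,\pi^*y_r),
\]
and (i) follows.

To obtain (ii), give all the points of $U$ the color $s$, and let
$W'$ be the disjoint union of $W$ and $U$. The map that fixes $W^+$
and sends $U$ to $\bot$ is a morphism $W'\to W$, and its composite
with $\pi$ still satisfies (i). Moreover,
$\LL(W')\cong\LL(W)\times\LL(U)$, and the value of $\mu$ at the
bounds of $\{0\}\times\LL(U)$ is $s$.
\end{proof}

\section{The representation theorem}

A \emph{$2$-ladder} is a lattice in which every principal ideal is
finite and every element has at most two lower covers. The chain
$\omega$ is an example. We need the following result of S.\,Z. Ditor
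\cite{Di84}:

\begin{lemma}\label{L:Ladder}
There is a $2$-ladder of cardinality $\aleph_1$.
\end{lemma}

\begin{theorem}\label{T:Main}
Let $D$ be a distributive algebraic lattice with at most $\aleph_1$
compact elements. Then there is a locally finite, semidistributive
lattice $L$ such that $\Con L\cong D$. If $D$ has countably many
compact elements, then $L$ can be taken countable. If $|D|>1$, then
we may also require that every finite semidistributive lattice embed
into $L$.
\end{theorem}

\begin{proof}
If $|D|=1$, take $|L|=1$. Otherwise, let $S$ be the semilattice of
compact elements of $D$, and let $\Lambda$ be a $2$-ladder of
cardinality $|S|+\aleph_0$. Note that $\Lambda$ has a zero and no
maximal element. Choose elements $s_i\in S-\{0\}$ and nonempty
double posets $U_i$, for $i\in\Lambda$, so that every element of
$S-\{0\}$, and every nonempty double poset up to isomorphism, occurs
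at least once.

By induction on the height of $i\in\Lambda$, we construct colored
double posets $V_i$ and morphisms $\pi_{ij}\colon V_i\to V_j$, for
$j\leq i$, such that $\pi_{ii}$ is the identity and
$\pi_{jk}\pi_{ij}=\pi_{ik}$, for $k\leq j\leq i$.

We first define an auxiliary colored double poset $W_i$. Put
$W_0=\varnothing$. For $i>0$, let $i_1$ and $i_2$ be the lower
covers of $i$, possibly equal, and put $i_0=i_1\wedge i_2$.
Proposition~\ref{P:Amalg} gives $W_i$ and morphisms
$\rho_1\colon W_i\to V_{i_1}$ and $\rho_2\colon W_i\to V_{i_2}$ such
that
\begin{equation}\label{Eq:Square}
\pi_{i_1i_0}\rho_1=\pi_{i_2i_0}\rho_2.
\end{equation}

Now let $\sigma_i\colon V_i\to W_i$ be the morphism given by
Corollary~\ref{C:Step} for $W_i$, $s_i$, and~$U_i$. If $j<i$, then
$j\leq i_r$, for some $r\in\{1,2\}$, and we put
\[
\pi_{ij}=\pi_{i_rj}\,\rho_r\,\sigma_i.
\]
If both values of $r$ are possible, then $j\leq i_0$, and the two
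expressions agree, by \eqref{Eq:Square}. The equations
$\pi_{jk}\pi_{ij}=\pi_{ik}$ follow from the induction hypothesis.

Let $L$ be the direct limit of the finite lattices $\LL(V_i)$ under
the embeddings $\pi_{ij}^*$. We regard $L$ as the directed union of
the $\LL(V_i)$. It is locally finite, $|L|\leq|S|+\aleph_0$, and it
is semidistributive, by Proposition~\ref{P:SD}. By
Corollary~\ref{C:Step}(ii) and Theorem~\ref{T:RST}, it contains a
copy of every finite semidistributive lattice.

By Lemma~\ref{L:Embed}, the maps $\mu$ have a common extension
$\mu\colon L\times L\to S$. This map is onto, by
Corollary~\ref{C:Step}(ii). For $I\in\Id S$, put
\[
\Psi(I)=\{(x,y)\in L\times L\mid\mu(x,y)\in I\}.
\]
By Lemma~\ref{L:Measure}(i), $\Psi(I)$ is a congruence of $L$. Since
$\mu$ is onto, $\Psi(I)\subseteq\Psi(I')$ iff $I\subseteq I'$. It
remains to prove that every $\theta\in\Con L$ is a value of $\Psi$.

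Let $I$ be the ideal generated by the elements $\mu(x,y)$ with
$(x,y)\in\theta$. Clearly, $\theta\subseteq\Psi(I)$. Conversely, let
$\mu(x,y)\in I$. Then there are pairs $(x_r,y_r)\in\theta$, for
$r<n$, such that
\[
\mu(x,y)\leq\bigvee_{r<n}\mu(x_r,y_r).
\]
All the elements involved belong to some $\LL(V_j)$. Choose $i>j$.
The embedding of $\LL(V_j)$ into $\LL(V_i)$ factors through
$\sigma_i^*$. By Corollary~\ref{C:Step}(i), the inclusion
$\Theta(x,y)\subseteq\bigvee_{r<n}\Theta(x_r,y_r)$ holds in
$\LL(V_i)$, and therefore in $L$. Hence $(x,y)\in\theta$.

We have proved that $\Con L\cong\Id S\cong D$.
\end{proof}

We record two special cases. The first one answers the finite part
of the question in the Introduction.

\begin{corollary}\label{C:Finite}
Every finite distributive lattice is isomorphic to the congruence
lattice of a countable, locally finite, semidistributive lattice.
\end{corollary}

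Taking for $D$ the two-element chain, we get a stronger form of the
Freese--Nation theorem:

\begin{corollary}\label{C:Simple}
There is a countable, locally finite, simple, semidistributive
lattice into which every finite semidistributive lattice embeds.
\end{corollary}

\section{Congruence lattices with $\aleph_2$ compact elements}

For $\theta=\mathbf0$, the following lemma is well known; the dual
argument is recalled in \cite{GN23}. We need it for any complemented
congruence.

\begin{lemma}\label{L:Prime}
Let $K$ be a meet-semidistributive lattice, let $\theta$ be a
complemented element of $\Con K$, and let $v<u$ in $K$, with
$(v,u)\notin\theta$. Then there is a lattice homomorphism
$\chi\colon[v,u]\to\{0,1\}$ such that $\chi(v)=0$, $\chi(u)=1$, and
$\chi(x)=\chi(y)$ whenever $x$, $y\in[v,u]$ are congruent modulo
$\theta$.
\end{lemma}

\begin{proof}
Let $\delta$ be the complement of $\theta$. There is a finite chain
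from $v$ to $u$ with every step in $\theta$ or in $\delta$. Let
$w<w'$ be the first step that is not in $\theta$. Then
$(v,w)\in\theta$ and $(w,w')\in\delta$. By Zorn's Lemma, there is a
filter $G$ of $K$ that is maximal with respect to $w'\in G$ and
$w\notin G$. For $x\in[v,u]$, put
\[
\chi(x)=1\quad\text{iff}\quad x\vee w\in G.
\]
The map $\chi$ is isotone, $\chi(v)=0$, and $\chi(u)=1$.

We have $\chi(x)=1$ iff $w'\wedge(x\vee w)\in G$. If
$(x,y)\in\theta$, then $w'\wedge(x\vee w)$ and $w'\wedge(y\vee w)$
are congruent modulo $\theta$. They belong to $[w,w']$, so they are
also congruent modulo $\delta$, and thus they are equal. Hence
$\chi(x)=\chi(y)$.

Suppose that $\chi(x)=\chi(y)=1$. The element
$z=(x\vee w)\wedge(y\vee w)$ belongs to $G\cap[v,u]$, so
$\chi(z)=1$. Since $(v,w)\in\theta$, we have
$(x\wedge y,z)\in\theta$. Therefore, $\chi(x\wedge y)=1$.

Suppose that $\chi(x)=\chi(y)=0$. By the maximality of $G$, there is
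$g\in G$ such that both $g\wedge(x\vee w)$ and $g\wedge(y\vee w)$
are below $w$. So both are equal to $g\wedge w$. By
meet-semidistributivity,
$g\wedge(x\vee y\vee w)=g\wedge w\notin G$. Therefore,
$\chi(x\vee y)=0$.
\end{proof}

We also use the following case of a theorem of C. Kuratowski
\cite{Ku51}:

\begin{theorem}\label{T:Kur}
Let $\Phi$ assign a finite subset of $\omega_2$ to each two-element
subset of $\omega_2$. Then there is a three-element subset $t$ of
$\omega_2$ such that $\zeta\notin\Phi(t-\{\zeta\})$, for all
$\zeta\in t$.
\end{theorem}

Let $M_3$ be the five-element modular nondistributive lattice.

\begin{theorem}\label{T:Neg}
There is a lattice $M$ with $\aleph_2$ elements, in the variety
generated by $M_3$, such that $\Con M$ is not isomorphic to
$\Con K$, for any meet-semidistributive or join-semidistributive
lattice $K$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the set of all subsets of $\omega_2$ with two or
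three elements. For each $t\in\mathcal T$, fix a one-to-one map
$e_t$ from $t$ to the set of atoms of $M_3$. For $\xi<\omega_2$,
define $g_\xi\in M_3^{\mathcal T}$ by
\[
g_\xi(t)=\begin{cases}
e_t(\xi),&\text{if }\xi\in t,\\
0,&\text{otherwise}.
\end{cases}
\]
Let $M$ be the sublattice of $M_3^{\mathcal T}$ generated by $0$,
$1$, and all the $g_\xi$. Then $|M|=\aleph_2$. Let
$\theta_t\in\Con M$ be the kernel of the evaluation at $t$, and put
\[
\alpha_\xi=\Theta(0,g_\xi),\qquad\beta_\xi=\Theta(g_\xi,1).
\]
Note that $\alpha_\xi\vee\beta_\xi=\Theta(0,1)=\mathbf1$.

\setcounter{claim}{0}
\begin{claim}
If $\xi\neq\eta$, then $\theta_{\{\xi,\eta\}}$ contains both
$\alpha_\xi\cap\alpha_\eta$ and $\beta_\xi\cap\beta_\eta$.
\end{claim}

\begin{proof}
The quotient $M/\theta_{\{\xi,\eta\}}$ is a four-element Boolean
lattice, whose atoms are the classes of $g_\xi$ and $g_\eta$. So
$\theta_{\{\xi,\eta\}}$ is the intersection of the kernels of two
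homomorphisms onto $\{0,1\}$. One of them sends $g_\xi$ to $1$ and
$g_\eta$ to $0$, and its kernel contains $\beta_\xi$ and
$\alpha_\eta$. The kernel of the other one contains $\alpha_\xi$ and
$\beta_\eta$.
\end{proof}

\begin{claim}
If $t=\{\xi,\eta,\zeta\}$ has three elements, then $\theta_t$ is
complemented and $\theta_t\neq\mathbf1$.
\end{claim}

\begin{proof}
The element $h=g_\xi\wedge(g_\eta\vee g_\zeta)$ is nonzero at $t$,
and it is zero at every other member of $\mathcal T$. So
$\delta=\Theta(0,h)$ is contained in $\theta_{t'}$ for all
$t'\neq t$, whence $\delta\cap\theta_t=\mathbf0$. The lattice
$M/\theta_t\cong M_3$ is simple and $\delta\not\subseteq\theta_t$,
so $\delta\vee\theta_t=\mathbf1$.
\end{proof}

For $Y\subseteq\omega_2$, let $M_Y$ be the sublattice generated by
$0$, $1$, and the $g_\nu$ with $\nu\in Y$. We call $Y$ a
\emph{support} of $\gamma\in\Con M$ if $\gamma$ is generated by
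pairs of elements of $M_Y$. Every compact congruence has a finite
support.

\begin{claim}
Let $t=\{\xi,\eta,\zeta\}$ have three elements. If
$\gamma\subseteq\theta_{\{\xi,\eta\}}$ and $\gamma$ has a support
$Y$ with $\zeta\notin Y$, then $\gamma\subseteq\theta_t$.
\end{claim}

\begin{proof}
On the generators of $M_Y$, and so on all of $M_Y$, the evaluations
at $t$ and at $\{\xi,\eta\}$ differ by an automorphism of $M_3$.
Hence $\theta_t$ and $\theta_{\{\xi,\eta\}}$ have the same
restriction to $M_Y$.
\end{proof}

A lattice and its dual have the same congruences. So it suffices to
derive a contradiction from the assumption that
$\Con K\cong\Con M$, with $K$ meet-semidistributive. We identify the
two congruence lattices.

Since $\mathbf1$ is compact, there are $v<u$ in $K$ such that
$\Theta(v,u)=\mathbf1$. For each $\xi<\omega_2$, choose a finite
chain $C_\xi$ from $v$ to $u$ with every step in $\alpha_\xi$ or in
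$\beta_\xi$. Accordingly, assign to each step one of two
\emph{kinds}, $\alpha$ or $\beta$.

Let $\xi\neq\eta$. For a step $p<p'$ of $C_\xi$ and a step $q<q'$ of
$C_\eta$ of the same kind, consider the compact congruence
\begin{equation}\label{Eq:Gamma}
\gamma=\Theta\bigl(p'\wedge q'\wedge(p\vee q),\,p'\wedge q'\bigr).
\end{equation}
It is contained in $\Theta(p,p')\cap\Theta(q,q')$. By Claim~1,
$\gamma\subseteq\theta_{\{\xi,\eta\}}$. For given $\xi$ and $\eta$,
there are finitely many such congruences. Let $\Phi(\{\xi,\eta\})$
be a finite common support for them.

Let $t$ be a three-element set given by Theorem~\ref{T:Kur}. By
Claim~3, all the congruences \eqref{Eq:Gamma} arising from two
elements of $t$ are contained in $\theta_t$. By Claim~2, we can
apply Lemma~\ref{L:Prime} to $\theta_t$, $v$, and $u$. Let $\chi$ be
the resulting homomorphism.

Each of the three chains $C_\xi$, for $\xi\in t$, has a step along
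which $\chi$ changes from $0$ to $1$. Two of these three steps have
the same kind; call them $p<p'$ and $q<q'$. Then
\[
\chi\bigl(p'\wedge q'\wedge(p\vee q)\bigr)=0,\qquad
\chi(p'\wedge q')=1.
\]
But these two elements are congruent modulo $\theta_t$, a
contradiction.
\end{proof}

The lattice $M$ is modular and locally finite, since it belongs to
the variety generated by $M_3$. Combining Theorems~\ref{T:Main}
and~\ref{T:Neg}, we obtain the exact bound:

\begin{corollary}\label{C:Bound}
For an infinite cardinal $\mathfrak m$, the following are
equivalent:
\begin{enumerate}
\item[\textup{(i)}] Every distributive algebraic lattice with at
most $\mathfrak m$ compact elements is isomorphic to the congruence
lattice of a locally finite, semidistributive lattice.
\item[\textup{(ii)}] For every modular lattice $M$ with
$|M|\leq\mathfrak m$, there is a meet-semidistributive lattice $K$
such that $\Con K\cong\Con M$.
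\item[\textup{(iii)}] $\mathfrak m\leq\aleph_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $|M|\leq\mathfrak m$, then $\Con M$ is a distributive algebraic
lattice with at most $\mathfrak m$ compact elements. So (i) implies
(ii). By Theorem~\ref{T:Neg}, (ii) implies (iii). By
Theorem~\ref{T:Main}, (iii) implies (i).
\end{proof}

\section{Open problems}

\begin{problem}
Let $S$ be a distributive lattice with zero, of any cardinality. Is
$\Id S$ the congruence lattice of a semidistributive lattice?
\end{problem}

E.\,T. Schmidt \cite{Sc81} proved that $\Id S$ is the congruence
lattice of some lattice. Theorem~\ref{T:Main} gives a positive
answer for $|S|\leq\aleph_1$.

\begin{problem}
Which finite distributive lattices are congruence lattices of
semidistributive lattices with zero and unit?
\end{problem}

By Lemma~\ref{L:Prime}, a nontrivial lattice of this kind has a
two-element quotient. In particular, the lattice of
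Corollary~\ref{C:Simple} cannot be taken with zero and unit.

\begin{problem}
Is there a meet-semidistributive lattice whose congruence lattice is
not isomorphic to that of any semidistributive lattice?
\end{problem}

By Theorem~\ref{T:Main}, such a lattice would have at least
$\aleph_2$ compact congruences.

\end{document}
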